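# A short proof that signless Laplacian extremal graphs are Turán extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jin, Zhang and Zhang proved that if $r\ge3$ and $\mathrm{ex}(n,F)=t_r(n)+O(1)$, then for large $n$ every $F$-free graph of order $n$ with maximum signless Laplacian spectral radius has $\mathrm{ex}(n,F)$ edges. We give a short, self-contained proof of a stronger statement. It consists of one weighted edge inequality, applied first to a Perron vector and then to a stretched copy of it. No regularity lemma, stability theorem or minimum-degree reduction is used, and the structure of the extremal graphs is never determined. The same argument proves the adjacency analogue due to Wang, Kang and Xue.

## 1. Introduction

For a graph $G$, let $e(G)$ be its number of edges, $A$ its adjacency matrix and $D$ its diagonal degree matrix. Let $q(G)$ be the largest eigenvalue of the signless Laplacian $Q=D+A$. Write $t_r(n)$ for the number of edges of the Turán graph $T_r(n)$.

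Among the $F$-free graphs of order $n$, let $\mathrm{Ex}(n,F)$ be the set of those with the maximum number $\mathrm{ex}(n,F)$ of edges, and let $\mathrm{Ex}_{ssp}(n,F)$ be the set of those maximizing $q$.

**Theorem A** (Chen, Jin, Zhang and Zhang [3]). *Let $r\ge3$, and let $F$ be a graph with $\mathrm{ex}(n,F)=t_r(n)+O(1)$. Then $\mathrm{Ex}_{ssp}(n,F)\subseteq \mathrm{Ex}(n,F)$ for all sufficiently large $n$.*

### Previous work

Theorem A was known earlier for cliques (He, Jin and Zhang [6]) and for color-critical graphs (Zheng, Li and Li [11]). Wu, Lu and Kang [10] treated color-critical graphs for the matrices $\alpha D+(1-\alpha)A$. The adjacency analogue of Theorem A, for $r\ge2$, is due to Wang, Kang and Xue [8] and settled a conjecture of Cioabă, Desai and Tait. Fang, Tait and Zhai [5] and Byrne [2] extended that analogue to a small linear excess over $t_r(n)$. Recently, Chen, Jin, Zhang and Zheng [4] used stability and symmetrization to solve the signless Laplacian problem for $t$-color-critical graphs of chromatic number at least four. For $t\ge2$ these graphs lie outside the scope of Theorem A.

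To our knowledge, the only previous proof of Theorem A is the one in [3]. It first describes the $F$-free graphs of large minimum degree, using the regularity lemma, the counting lemma and Füredi's stability theorem. It then balances the resulting vertex partition through a series of eigenvalue and eigenvector estimates. Finally, it removes the minimum-degree assumption using a reduction theorem from [11].

### What is new

Our main contribution is a proof that needs none of these steps. Its only spectral prerequisites are the Rayleigh principle and the existence of a nonnegative Perron vector.

The proof also gives more. Call a class of graphs *hereditary* if it is closed under isomorphism and under taking induced subgraphs.

**Theorem 1.** *Let $r\ge3$. Let $\mathcal P$ be a hereditary class, and let $\mathrm{ex}(n)$ be the maximum number of edges of a graph of order $n$ in $\mathcal P$. Suppose that $\mathrm{ex}(n)=t_r(n)+O(1)$. Then, for all sufficiently large $n$ and every $G\in\mathcal P$ of order $n$,*
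$$
q(G)\ge \frac{4\,\mathrm{ex}(n)}{n}\quad\Longleftrightarrow\quad e(G)=\mathrm{ex}(n).
$$

Thus *every* edge-extremal graph in $\mathcal P$ has larger $q$ than *every* non-extremal graph in $\mathcal P$ of the same order. Taking $\mathcal P$ to be the class of $F$-free graphs gives Theorem A.

Sections 2 and 3 contain the whole proof. Section 4 shows that it also gives the theorem of Wang, Kang and Xue.

Lemma 3 below adapts the weight-shifting argument of Motzkin and Straus [7] from the simplex to the cube, in the spirit of pipage rounding [1], and finishes with standard threshold rounding. The idea of applying a Motzkin–Straus inequality to a Perron vector goes back to Wilf [9].

## 2. A weighted edge inequality

In this section $r\ge2$, and $\mathcal P$ is a hereditary class with $\mathrm{ex}(n)=t_r(n)+O(1)$. Throughout the paper, asymptotic notation refers to $n\to\infty$ with $r$ and $\mathcal P$ fixed, and is uniform over graphs and vertices. Put
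$$
p=1-\frac1r,\qquad \theta=\frac{\lfloor r^2/4\rfloor}{2r}.
$$
If $s$ is the remainder of $n$ modulo $r$, then $t_r(n)=\frac p2n^2-\frac{s(r-s)}{2r}$. Hence
$$
\frac p2n^2-\theta\le t_r(n)\le \frac p2n^2. \tag{1}
$$

For $F$-free graphs, the next fact is deduced in [3] from the structure theorem proved there. Deleting one vertex is enough.

**Lemma 2.** *There is an integer $c$ such that $\mathrm{ex}(n)=t_r(n)+c$ for all large $n$.*

*Proof.* For large $n$, an edge-extremal graph has average degree at most $pn+O(1/n)<pn+1/r$. Since $pn$ is a multiple of $1/r$, some vertex has degree at most $\lfloor pn\rfloor=t_r(n)-t_r(n-1)$. Deleting it gives
$$
\mathrm{ex}(n-1)-t_r(n-1)\ge \mathrm{ex}(n)-t_r(n).
$$
A bounded, eventually nonincreasing sequence of integers is eventually constant. ∎

For a graph $G=(V,E)$, define a quadratic form on $\mathbb R^V$ by
$$
f(y)=\sum_{uv\in E}y_uy_v-\frac p2\Big(\sum_{v\in V}y_v\Big)^2 .
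$$
The hypothesis on $\mathcal P$ bounds $f$ at the indicator vectors $\mathbf 1_S$ of sets $S\subseteq V$. The following lemma extends such a bound to the whole cube with a small loss.

**Lemma 3.** *Let $G$ be any graph, and let $h$ be the sum of $f$ and an affine function. Then*
$$
\max_{[0,1]^V}h\le \max_{\{0,1\}^V}h+\frac{r-1}{16}.
$$

*Proof.* Choose a maximizer $y$ of $h$ on $[0,1]^V$ for which $K=\{v:0<y_v<1\}$ is as small as possible. The partial derivatives of $h$ in the coordinates of $K$ vanish at $y$. Therefore
$$
h(y+\xi)=h(y)+f(\xi)\qquad\text{for every $\xi$ supported on $K$.} \tag{2}
$$
No nonzero $\xi$ supported on $K$ has $f(\xi)=0$. Otherwise $h$ would be constant on the line $y+t\xi$, and we could move along this line until another coordinate reached $0$ or $1$.

Now $f(\mathbf 1_{\{u\}}-\mathbf 1_{\{v\}})=0$ for distinct nonadjacent $u,v$, and $f(\mathbf 1_R)=\binom r2-\frac p2r^2=0$ for an $r$-clique $R$. So $K$ is a clique with fewer than $r$ vertices.

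Choose $U$ uniformly at random in $(0,1)$, and put $S=\{v:y_v>U\}$. The vector $\xi=\mathbf 1_S-y$ is supported on $K$. List the values $y_v$ with $v\in K$, followed by zeros, as $a_1,\dots,a_r$, and set $\xi_i=\mathbf 1[a_i>U]-a_i$. These are the coordinates of $\xi$ on $K$, followed by zeros. Since $K$ is a clique,
$$
f(\xi)=\sum_{i<j}\xi_i\xi_j-\frac p2\Big(\sum_i\xi_i\Big)^2=-\frac1{2r}\sum_{i<j}(\xi_i-\xi_j)^2 .
$$
Up to sign, $\xi_i-\xi_j$ is the indicator of the event that $U$ lies between $a_i$ and $a_j$, minus the probability of that event. Hence $\mathbb E(\xi_i-\xi_j)^2\le\frac14$, and (2) gives
$$
\mathbb E\,h(\mathbf 1_S)\ge h(y)-\frac1{2r}\binom r2\frac14=h(y)-\frac{r-1}{16}.
$$
Some choice of $S$ does at least as well as the expectation. ∎

**Lemma 4.** *There is a constant $C\ge0$ such that the following holds for large $n$. Let $G\in\mathcal P$ have order $n$, and let $w\in\mathbb R^V$ be nonnegative, with coordinate sum $n$ and largest coordinate $M$. Then*
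$$
f(w)\le M^2\left(c+\frac{r-1}{16}+C\Big(1-\frac1M\Big)\right).
$$

*Proof.* By heredity and (1), every $S\subseteq V$ satisfies $f(\mathbf 1_S)\le \mathrm{ex}(|S|)-t_r(|S|)$, where $\mathrm{ex}(0)=t_r(0)=0$. The right side equals $c$ if $|S|\ge n/2$, and is always at most $c+C/2$ for a suitable constant $C\ge0$. So
$$
h(y)=f(y)-C\Big(1-\frac1n\sum_vy_v\Big)
$$
is at most $c$ on $\{0,1\}^V$. Lemma 3 gives $h(w/M)\le c+\frac{r-1}{16}$, which is the claim. ∎

## 3. Proof of Theorem 1

The Rayleigh quotient of the all-ones vector $\mathbf 1$ gives $q(G)\ge4e(G)/n$. This proves the implication from right to left.

Conversely, let $G=(V,E)\in\mathcal P$ have large order $n$, and suppose that $q=q(G)\ge4\,\mathrm{ex}(n)/n$. In particular,
$$
q\ge 2pn-O(1/n). \tag{3}
$$
Put
$$
k=\mathrm{ex}(n)-e(G),\qquad \gamma=\frac{nq}{4}-e(G).
$$
Then $k$ is an integer with $0\le k\le\gamma$. **It suffices to prove that $\gamma<1$.**

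Let $x$ be a nonnegative eigenvector of $Q$ for $q$, scaled so that $\sum_vx_v=n$. Write $x=\mathbf 1+z$, so that $\sum_vz_v=0$. Let $d_v$ denote the degree of $v$, and $\|\cdot\|$ the Euclidean norm. Summing the eigenvalue equations
$$
qx_v=\sum_{u\sim v}(x_u+x_v) \tag{4}
$$
over $v$ gives $qn=2\sum_vd_vx_v$, that is, $\sum_vd_vz_v=2\gamma$. Consequently
$$
f(\mathbf 1+tz)=f(\mathbf 1)+2\gamma t+f(z)t^2\qquad(t\in\mathbb R). \tag{5}
$$
We also use the trivial bound
$$
\sum_{uv\in E}(z_u-z_v)^2\le\sum_{\{u,v\}\subseteq V}(z_u-z_v)^2=n\|z\|^2. \tag{6}
$$
Since $(x_u+x_v)^2=(z_u-z_v)^2+4x_ux_v$, it yields
$$
q\,(n+\|z\|^2)=x^{\mathsf T}Qx=\sum_{uv\in E}(x_u+x_v)^2\le n\|z\|^2+4f(x)+2pn^2 .
$$
Rearranging, and then using (5) with $t=1$, we obtain
$$
(q-n)\|z\|^2\le 4f(x)+2pn^2-qn=4\gamma+4f(z). \tag{7}
$$

**Step 1: apply Lemma 4 to $x$.** As $r\ge3$, (3) gives $q-n\ge n/4$. By (4) we have $qx_v\le n+nx_v$, so $x_v\le4$ for every $v$. Lemma 4 therefore bounds $f(x)$ above by a constant. By (3), the same is true of $2pn^2-qn$. Hence (7) gives
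$$
\|z\|^2=O(1/n). \tag{8}
$$
In particular $x_v=1+o(1)$ for every $v$, so (4) gives $d_v=(1+o(1))q/2\ge pn-o(n)$.

**Step 2: apply Lemma 4 to $\mathbf 1+\frac r2z$.** By this degree bound, (6) and (8),
$$
2f(z)=\sum_vd_vz_v^2-\sum_{uv\in E}(z_u-z_v)^2\ge-\frac nr\|z\|^2-o(1). \tag{9}
$$
By (3), (7) and (8),
$$
4\gamma+4f(z)\ge(r-2)\frac nr\|z\|^2-o(1).
$$
Adding $r-2$ times (9) to this inequality gives $f(z)\ge-2\gamma/r-o(1)$.

Let $w=\mathbf 1+\frac r2z$. By (1) and Lemma 2, $f(\mathbf 1)=e(G)-\frac p2n^2\ge c-\theta-k$. So (5) and $k\le\gamma$ give
$$
f(w)=f(\mathbf 1)+r\gamma+\frac{r^2}{4}f(z)\ge c-\theta+\Big(\frac r2-1\Big)\gamma-o(1).
$$
On the other hand, $w$ has coordinate sum $n$, and all its coordinates are $1+o(1)$ by (8). Lemma 4 gives $f(w)\le c+\frac{r-1}{16}+o(1)$. The unknown constant $c$ cancels, leaving
$$
\Big(\frac r2-1\Big)\gamma\le\beta_r+o(1),\qquad\text{where }\ \beta_r=\frac{\lfloor r^2/4\rfloor}{2r}+\frac{r-1}{16}. \tag{10}
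$$
Finally, $\beta_r<\frac r2-1$ for all $r\ge3$. Indeed, $\beta_3=\frac{11}{24}<\frac12$, and for $r\ge4$ we have $\beta_r\le\frac{3r-1}{16}<\frac r2-1$. Thus $\gamma<1$ for large $n$, and so $e(G)=\mathrm{ex}(n)$. ∎

**Remark.** Since $0\le\gamma<1$, the proof also shows that the spectral maximum determines the Turán number. For large $n$,
$$
\mathrm{ex}(n)=\Big\lfloor \frac n4\max\{q(G):G\in\mathcal P,\ |V(G)|=n\}\Big\rfloor .
$$

## 4. The adjacency matrix and the matrices in between

This section is not needed for Theorem A. Let $\lambda_\alpha(G)$ be the largest eigenvalue of $A_\alpha=\alpha D+(1-\alpha)A$. Thus $\lambda_0$ is the adjacency spectral radius and $\lambda_{1/2}=q/2$.

**Theorem 5.** *Fix $r\ge2$ and $\alpha\ge0$ with $r(1-\alpha)-1>\beta_r$. Let $\mathcal P$ be a hereditary class with $\mathrm{ex}(n)=t_r(n)+O(1)$. For large $n$, a graph $G\in\mathcal P$ of order $n$ satisfies $\lambda_\alpha(G)\ge2\,\mathrm{ex}(n)/n$ if and only if $e(G)=\mathrm{ex}(n)$.*

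The hypothesis holds for $0\le\alpha\le\frac12$ when $r\ge3$, and for $0\le\alpha<\frac{11}{32}$ when $r=2$. The case $\alpha=0$ contains the theorem of Wang, Kang and Xue [8].

*Proof.* The "if" direction again follows from the Rayleigh quotient of $\mathbf 1$. For the converse, suppose that $\lambda=\lambda_\alpha(G)\ge2\,\mathrm{ex}(n)/n$, and put
$$
\tau=r(1-\alpha),\qquad k=\mathrm{ex}(n)-e(G),\qquad \gamma=\frac{n\lambda}{2}-e(G).
$$
Then $0\le k\le\gamma$ and $\lambda-\alpha n\ge(\tau-1)\frac nr-O(1/n)$, where $\tau>1$.

Let $x=\mathbf 1+z$ be a nonnegative eigenvector for $\lambda$ with coordinate sum $n$. Summing the equations
$$
\lambda x_v=\sum_{u\sim v}\big(\alpha x_v+(1-\alpha)x_u\big) \tag{11}
$$
gives $\sum_vd_vz_v=2\gamma$, so (5) holds. Since
$$
x^{\mathsf T}A_\alpha x=\alpha\sum_{uv\in E}(z_u-z_v)^2+2\sum_{uv\in E}x_ux_v,
$$
the analogue of (7) is
$$
(\lambda-\alpha n)\|z\|^2\le2f(x)+pn^2-\lambda n=2\gamma+2f(z). \tag{12}
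$$
By (11), $x_v\le n/(\lambda-\alpha n)=O(1)$. Lemma 4 and (12) now give (8). Then (11) gives $d_v=(1+o(1))\lambda\ge pn-o(n)$, so (9) holds.

Combining (12) with $\tau-1$ times (9) yields $f(z)\ge-\gamma/\tau-o(1)$. Therefore, by Lemma 4 and (5),
$$
c+\frac{r-1}{16}+o(1)\ge f(\mathbf 1+\tau z)\ge c-\theta-k+\tau\gamma-o(1).
$$
Hence $(\tau-1)\gamma\le\beta_r+o(1)$. For large $n$ this gives $\gamma<1$, and so $k=0$. ∎
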